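\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ve}{\varepsilon}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sobolev regularity of $\log|f|$ by root separation]
{Sobolev regularity of the logarithm of a real analytic function by root separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

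\begin{document}

\begin{abstract}
Let $f$ be a real analytic germ at $\0\in\R^n$ whose zero set has codimension at
least $2$. Shi and Zhang proved that $\log|f|$ belongs to $W^{1,1}$ near $\0$. We
give a short proof in which the only tool from analytic geometry is the Weierstrass
preparation theorem. The same argument shows that $\log|f|$ belongs to $W^{1,p}$
near $\0$ for some $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
The purpose of this note is to give an elementary proof of the following theorem.

\begin{thm}\label{Thm::main}
Let $n\geq2$, and let $f$ be a real analytic germ at $\0\in\R^n$ whose zero set
$Z_f$ satisfies $\codim_{\0}Z_f\geq2$. Then $\log|f|\in W^{1,p}(U)$ for some $p>1$
and some bounded neighborhood $U$ of $\0$. In particular, $\log|f|\in W^{1,1}(U)$.
\end{thm}

The meaning of codimension is recalled in Definition~\ref{Def::dim}. The $W^{1,1}$
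assertion is the main theorem of Shi and Zhang \cite[Theorem 1.1]{SZ}. Their
examples show that no exponent $p>1$ works for all $f$; see
Example~\ref{Ex::sharp}.

Covering a compact set by finitely many neighborhoods and taking the smallest of
the exponents, we obtain a global statement.

\begin{cor}
Let $\Omega\subset\R^n$ be bounded and open, and let $f$ be real analytic near
$\overline\Omega$. If $Z_f$ has codimension at least $2$ at every point of
$Z_f\cap\overline\Omega$, then $\log|f|\in W^{1,p}(\Omega)$ for some $p>1$.
\end{cor}

The only earlier proof of the $W^{1,1}$ theorem that we know is the one in
\cite{SZ}. There, Weierstrass preparation gives the integrability of $\log|f|$. The
gradient is estimated by other means: the o-minimality of $\R_{an}$, a uniform bound
for the number of changes of monotonicity, cell decomposition, covering estimates
for tame sets, and the {\L}ojasiewicz distance inequality. A removable singularity
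argument with the cut-off functions of Harvey and Polking then identifies the weak
gradient. Later work on related questions uses resolution of singularities. This is
how Pan and Zhang \cite{PZ} prove that $1/\log|f|$ is $W^{1,1}$ near $Z_f$ in any
codimension, how Grulha and Prokopczyk \cite{GP} compute the integrability threshold
of $|\nabla f|/|f|^{1+\kappa}$ for $\kappa>0$, and how Chen, Shao and Wang
\cite{CSW} treat convex functions of $\log|f|$ for holomorphic $f$.

We show that Weierstrass preparation controls the gradient as well, so that none of
the other tools is needed. Write $x=(x',t)$. Up to a unit, $f$ is a real polynomial
in $t$, and so $\partial_tf/f$ is a bounded function plus a sum of terms
$1/(t-\xi)$, one for each complex root $\xi$. For $p>1$, the integral of
$|t-\xi|^{-p}$ over $\R$ is a constant times $|\Im\xi|^{1-p}$. The key point is that
\[
  2\,|\Im\xi|=|\xi-\bar\xi|
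\]
\emph{is a distance between two roots}. The codimension hypothesis makes these two
roots distinct for almost every $x'$, and then their distance is at least $|D(x')|$,
where $D\not\equiv0$ is an analytic function of discriminant type. It remains to
note that a small negative power of $|D|$ is integrable.

The individual ingredients are not new. The plan of integrating along parallel
lines, almost all of which miss $Z_f$, is taken from \cite{SZ}.
Lemma~\ref{Lem::neg} is standard, and its proof is close to the treatment of
$\log|f|$ in that paper. The polynomial whose roots are the differences of the roots
of a given one goes back to Waring and Lagrange; Lagrange \cite{Lag} used it both to
separate roots and to find their imaginary parts. Its first nonzero coefficient
plays the role of a generalized discriminant, for which see \cite{KuP}. Lowering the
dimension by means of a discriminant is a familiar device from the work of
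{\L}ojasiewicz \cite{Loj}. Finally, our identification of the weak derivative is the
easy half of the description of Sobolev functions by absolute continuity on lines.

\subsection{An application to local invariants}
Suppose that $f(\0)=0$. The singularity exponent $\alpha_0$ is the supremum of those
$\alpha>0$ for which $|f|^{-\alpha}$ is integrable near $\0$. The {\L}ojasiewicz
exponent $\beta_0$ is the infimum of those $\beta\in(0,1)$ for which
$|\nabla f|\geq c|f|^\beta$ near $\0$ with some $c>0$. The {\L}ojasiewicz gradient
inequality states that such $\beta$ exist, so $\beta_0<1$. (This inequality plays no
part in the proof of Theorem~\ref{Thm::main}.) Shi and Zhang deduced from their
theorem that $\alpha_0+\beta_0\geq1$ when $\codim_{\0}Z_f\geq2$. With $p>1$
available, their argument gives a strict inequality.

\begin{cor}
If $f(\0)=0$ and $\codim_{\0}Z_f\geq2$, then $\alpha_0+\beta_0>1$.
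\end{cor}

Indeed, for $\beta$ as above and $p$ as in Theorem~\ref{Thm::main}, the function
$|f|^{-p(1-\beta)}\leq c^{-p}|\nabla f/f|^p$ is integrable near $\0$. Hence
$\alpha_0\geq p(1-\beta_0)>1-\beta_0$.

Throughout, real analytic functions are real-valued, and $dV$ is Lebesgue measure.
The notation $a\lesssim b$ stands for $a\leq Cb$, where $C$ may depend on the
functions and exponents under discussion but not on the point.

\section{Preliminaries}

We first fix the notion of dimension, which is the one used in \cite{SZ}. We then
state the preparation theorem and prove two lemmas.

\begin{defn}\label{Def::dim}
A point of $Z_f$ is \emph{smooth of dimension $d$} if, near that point, $Z_f$ is a
$d$-dimensional analytic submanifold of $\R^n$. For $q\in Z_f$ we put
$\codim_qZ_f=n-d$, where $d$ is the largest integer such that $q$ lies in the
closure of the set of smooth points of dimension $d$.
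\end{defn}

Thus, if $f(\0)=0$ and $\codim_{\0}Z_f\geq2$, then $f$ is not the zero germ, and
some neighborhood of $\0$ contains no smooth point of $Z_f$ of dimension $n-1$. We
use nothing else about the zero set.

\subsection{Weierstrass polynomials}
Write points of $\R^k$, $k\geq1$, as $(x',t)\in\R^{k-1}\times\R$. When $k=1$ the
variable $x'$ is absent.

\begin{prop}[Weierstrass preparation, {\cite[Theorem 6.1.3]{KP}}]\label{Prop::W}
Let $g$ be real analytic near $\0\in\R^k$, and suppose that $g(\0',t)$ has a zero of
finite order $m\geq1$ at $t=0$. Then, near $\0$,
\begin{equation}\label{prep}
  g=uP,\qquad P(x',t)=t^m+a_1(x')t^{m-1}+\dots+a_m(x'),
\end{equation}
where $u$ and the $a_j$ are real analytic, $u(\0)\neq0$, and $a_j(\0')=0$.
\end{prop}

We always use \eqref{prep} on a cylinder $Q=B\times(-r,r)$, where $B$ is an open
ball centered at $\0'$. We take $Q$ so small that \eqref{prep} holds, with
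$u\neq0$, in a neighborhood of $\overline Q$. Keeping $r$ fixed, we then shrink $B$
until $\sum_j|a_j|r^{-j}<1$ on $B$. For each $x'\in B$ this gives
\begin{equation}\label{roots}
  P(x',t)=\prod_{j=1}^m(t-\xi_j),\qquad \xi_j=\xi_j(x')\in\Cb,\quad|\xi_j|<r.
\end{equation}
The roots may be numbered arbitrarily, since we need no regularity of $\xi_j$ as a
function of $x'$.

\begin{lemma}\label{Lem::neg}
Let $g$ be a nonzero real analytic germ at $\0\in\R^k$. Then there are $\ve>0$ and
a neighborhood of $\0$ on which $|g|^{-\ve}$ is integrable. In particular, $g\neq0$
almost everywhere on that neighborhood.
\end{lemma}

\begin{proof}
We may assume that $g(\0)=0$ and, after a rotation, that $g(\0',t)\not\equiv0$. By
\eqref{prep} and \eqref{roots}, $|g(x',t)|\gtrsim\min_j|t-\Re\xi_j|^m$ on $Q$. With
$\ve=1/(2m)$ it follows that, for every $x'\in B$,
\[
  \int_{-r}^r|g(x',t)|^{-\ve}\,dt
  \lesssim\sum_{j=1}^m\int_{-r}^r|t-\Re\xi_j|^{-1/2}\,dt
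  \leq m\int_{-2r}^{2r}|s|^{-1/2}\,ds<\infty.
\]
Now integrate over $B$.
\end{proof}

\subsection{Separation of roots}
The discriminant of $P$ may vanish identically. The next lemma provides a
substitute that never does.

\begin{lemma}\label{Lem::sep}
Let $P$ and $B$ be as above. There is a real analytic function $D\not\equiv0$ on $B$
such that
\[
  |\xi-\eta|\geq|D(x')|
\]
whenever $x'\in B$ and $\xi\neq\eta$ are complex roots of $P(x',\cdot)$.
\end{lemma}

\begin{proof}
Consider
\begin{equation}\label{diff}
  \prod_{i,j=1}^m\bigl(s-(\xi_i-\xi_j)\bigr)=\sum_{l=0}^{m^2}c_l(x')\,s^l .
\end{equation}
Each $c_l$ is a symmetric polynomial in $\xi_1,\dots,\xi_m$ with integer
coefficients, hence a polynomial in $a_1,\dots,a_m$ with integer coefficients. It is
therefore real analytic and bounded on $B$. Since $c_{m^2}=1$, there is a least
$\nu$ with $c_\nu\not\equiv0$. Substitute $s=\xi-\eta\neq0$ in \eqref{diff} and
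divide by $s^\nu$. The left side vanishes and $|s|<2r$, so
\[
  |c_\nu(x')|=|s|\,\Bigl|\sum_{l>\nu}c_l(x')s^{l-\nu-1}\Bigr|\leq C\,|\xi-\eta|
\]
with $C>0$ independent of $x'$, $\xi$ and $\eta$. Take $D=c_\nu/C$.
\end{proof}

\section{Proof of the Main Theorem}

The codimension hypothesis enters through the following lower bound.

\begin{prop}\label{Prop::im}
Let $f=uP$ on $Q=B\times(-r,r)\subset\R^n$ as in \eqref{prep} and \eqref{roots},
and let $D$ be given by Lemma~\ref{Lem::sep}. Suppose that $Q$ contains no smooth
point of $Z_f$ of dimension $n-1$. Then for every $x'\in B$ and every root $\xi$ of
$P(x',\cdot)$,
\begin{equation}\label{im}
  2\,|\Im\xi|\geq|D(x')|.
\end{equation}
\end{prop}

\begin{proof}
If $\xi$ is not real, then $\bar\xi$ is a different root, and \eqref{im} is
Lemma~\ref{Lem::sep}.

It remains to exclude a real root $t_0$, say of multiplicity $\mu$, at a point
$x_0'$ where $D(x_0')\neq0$. Let $\Delta\subset\Cb$ be a closed disc centered at
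$t_0$ of diameter less than $|D(x_0')|$. For $x'$ near $x_0'$, the disc contains at
most one distinct root of $P(x',\cdot)$ by Lemma~\ref{Lem::sep}. In particular
$P(x_0',\cdot)\neq0$ on $\partial\Delta$. By Rouch\'e's theorem, for $x'$ near $x_0'$
the disc therefore contains exactly one root $\tau(x')$, of multiplicity $\mu$. This
root is real, because its conjugate is also a root in $\Delta$. It is analytic in
$x'$, because
\[
  \tau(x')=\frac1{2\pi i\mu}\int_{\partial\Delta}
  z\,\frac{\partial_zP(x',z)}{P(x',z)}\,dz .
\]
Near $(x_0',t_0)\in Q$ the set $Z_f$ is the graph of $\tau$. So $(x_0',t_0)$ is a
smooth point of dimension $n-1$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::main}]
We may assume that $f(\0)=0$. In a ball about $\0$ on which $f$ is analytic, the set
$\{f\neq0\}$ is open and nonempty, so it contains a basis of $\R^n$. We use this
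basis as a coordinate system, which does not affect the conclusion. Then $f$
vanishes to finite order at $\0$ along each coordinate axis.

For any $\ve,q>0$ we have $|\log y|^q\lesssim y^{-\ve}$ on bounded subsets of
$(0,\infty)$. By Lemma~\ref{Lem::neg}, there is thus a neighborhood $W$ of $\0$ such
that $\log|f|\in L^q(W)$ for all $q<\infty$. We shrink $W$ so that it contains no
smooth point of $Z_f$ of dimension $n-1$.

Let $t$ be any one of the coordinates, and let $x'$ denote the others. Write $f=uP$
on a cylinder $Q=B\times(-r,r)\subset W$, and let $D$ be given by
Lemma~\ref{Lem::sep}. As $B$ is connected, the germ of $D$ at $\0'$ is nonzero. By
Lemma~\ref{Lem::neg}, after shrinking $B$ there is $p>1$ such that
\begin{equation}\label{Dint}
  \int_B|D(x')|^{1-p}\,dx'<\infty .
\end{equation}

Fix $x'\in B$ with $D(x')\neq0$; almost every $x'$ has this property. By \eqref{im},
no root $\xi_j$ is real. Hence $\log|f(x',\cdot)|$ is smooth on $(-r,r)$, with
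derivative
\[
  \frac{\partial_tf}{f}=\frac{\partial_tu}{u}+\sum_{j=1}^m\frac1{t-\xi_j}.
\]
The first term on the right is bounded on $Q$. For the others, the substitution
$t=\Re\xi_j+s|\Im\xi_j|$ and \eqref{im} give
\[
  \int_\R\frac{dt}{|t-\xi_j|^p}
  =|\Im\xi_j|^{1-p}\int_\R\frac{ds}{(1+s^2)^{p/2}}
  \lesssim|D(x')|^{1-p}.
\]
Thus $\int_{-r}^r|\partial_tf/f|^p\,dt\lesssim1+|D(x')|^{1-p}$, and \eqref{Dint}
shows that $\partial_tf/f\in L^p(Q)$.

Now let $\phi\in C_c^\infty(Q)$. We integrate by parts in $t$ on each line with
$D(x')\neq0$, where $\log|f|$ is smooth, and then integrate in $x'$. Since $\log|f|$
and $\partial_tf/f$ are integrable on $Q$, Fubini's theorem gives
\[
  \int_Q\log|f|\;\partial_t\phi\,dV=-\int_Q\frac{\partial_tf}{f}\,\phi\,dV .
\]
So the weak derivative $\partial_t\log|f|$ exists on $Q$ and belongs to $L^p(Q)$.

Doing this for each of the $n$ coordinates yields $n$ cylinders and $n$ exponents.
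The theorem holds with $U$ the intersection of the cylinders and $p$ the smallest of
the exponents.
\end{proof}

We close with a special case of an example from \cite{SZ}, in which the objects in
the proof can be written down.

\begin{exmp}\label{Ex::sharp}
Let $f(x,t)=t^2+x^{2k}$ on $\R^2$, where $k\geq1$ is an integer. The roots in $t$
are $\pm ix^k$, the polynomial \eqref{diff} is $s^2(s^2+4x^{2k})$, and $D$ is a
constant multiple of $x^{2k}$. For $p>1$ and $0<b=|x|^k\leq r$,
\[
  \int_{-r}^r\Bigl|\frac{\partial_tf}{f}\Bigr|^p\,dt
  =b^{1-p}\int_{-r/b}^{r/b}\Bigl|\frac{2s}{1+s^2}\Bigr|^p\,ds
  \gtrsim|x|^{k(1-p)}.
\]
Hence $\log|f|\notin W^{1,p}$ near $\0$ when $p\geq1+1/k$. The exponent in
Theorem~\ref{Thm::main} must therefore depend on $f$.
\end{exmp}

\begin{rem}
It is essential that the coefficients of $P$, and with them $D$, be analytic in
$x'$. The $C^\infty$ function $f(x,t)=t^2+e^{-1/x^2}$, with $f(0,t)=t^2$, is a monic
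polynomial in $t$ and vanishes only at the origin. However,
\[
  \int_{-r}^r\Bigl|\frac{\partial_tf}{f}\Bigr|\,dt=2\log\bigl(1+r^2e^{1/x^2}\bigr)
\]
grows like $2/x^2$ as $x\to0$, so $\log|f|\notin W^{1,1}$ near $\0$.
\end{rem}

\end{document}
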